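\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\gb}{{\mathfrak b}}
\newcommand{\gc}{{\mathfrak c}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gr}{{\mathfrak r}}
\newcommand{\gs}{{\mathfrak s}}
\newcommand{\gu}{{\mathfrak u}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bB}{{\mathbb B}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\nonM}{{\rm non}({\mathcal M})}
\newcommand{\covM}{{\rm cov}({\mathcal M})}
\newcommand{\dom}{{\rm dom}}
\newcommand{\rest}{{\restriction}}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title[The ultrafilter number between $\gb$ and $\gd$]{The ultrafilter number
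can lie strictly between the unbounded and the dominating numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 03E17; Secondary: 03E35, 03E05}

\begin{abstract}
We show that $\gb<\gu<\gd$ is consistent. In fact a ccc forcing can give these
three cardinals any prescribed uncountable regular values in this order.
\end{abstract}

\maketitle

\section{Introduction}

This note is about ultrafilters on $\omega$ whose generating sets are too small
to dominate. We recall the cardinals involved; Blass \cite{Bl10} is a general
reference.

\begin{definition}
\begin{enumerate}
\item[(a)] Order ${}^\omega\omega$ by eventual domination $\le^*$. The
{\em unbounded number} $\gb$ and the {\em dominating number} $\gd$ are the
least sizes of an unbounded and of a cofinal subset, respectively.
\item[(b)] The {\em ultrafilter number} $\gu$ is the least size of a family
which generates a non-principal ultrafilter on $\omega$.
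\end{enumerate}
\end{definition}

In ZFC we have $\gb\le\gu$ and $\gb\le\gd$. Blass and Shelah obtained
$\gu=\aleph_1<\gd=\aleph_2$ in \cite{BS87}, and in \cite{BS89} they introduced
matrix iterations to make $\gu<\gd$ any two uncountable regular cardinals. The
latter construction was extended by Mej\'{\i}a \cite{Me13}. Two more cardinals
are closely related to this inequality.

\begin{definition}
A set $X$ {\em splits} $Y$ if $Y\cap X$ and $Y\setminus X$ are both infinite.
\begin{enumerate}
\item[(a)] The {\em splitting number} $\gs$ is the least size of a family such
that each infinite subset of $\omega$ is split by one of its members.
\item[(b)] The {\em reaping number} $\gr$ is the least size of a family of
infinite subsets of $\omega$ such that no single set splits all its members.
\end{enumerate}
\end{definition}

Aubrey \cite{Au04} showed that $\gr<\gd$ implies $\gr=\gu$. Thus the second
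inequality in $\gb\le\gr\le\gu$ cannot be strict below $\gd$, and the question
is whether the first can. As far as we know, all earlier models of $\gu<\gd$
satisfy $\gb=\gu$. This is trivial when $\gu=\aleph_1$. It also follows from
the filter dichotomy, see Blass and Mildenberger \cite{BM99}. In the matrix
models the small ultrafilter is generated by a tower, and then $\gb=\gu$ by an
argument going back to Nyikos (see \cite{BM99}).

Theorem \ref{main} answers the question by giving models of
\[\gb=\gs=\nonM\ <\ \covM=\gr=\gu\ <\ \gd\ \le\ \gc .\]
Since $\gb$ is regular, and so is $\gd$ when $\gu<\gd$, the only values left
out are those with $\gu$ singular. We do not settle that case, nor whether
$\gb<\gu$ is compatible with near coherence of filters.

As in \cite{BS89}, we add Cohen reals and then generate an ultrafilter by
Mathias reals. Ours are indexed by a product of two regular cardinals, and the
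iteration has restricted memory in the sense of Shelah \cite{Sh00}. (For other
three-dimensional systems of iterations see \cite{FFMM}.) The difficulty is to
keep $\gd$ large. The preservation lemma of \cite{BS89} deals with one
ultrafilter of the whole current model, whereas we must deal with products of
Mathias forcings from incomparable submodels. We therefore define the
ultrafilters as limits along auxiliary ultrafilters on a set of Boolean
retractions. The device of extending names for auxiliary ultrafilters along an
iteration is familiar from Goldstern, Mej\'{\i}a and Shelah \cite{GMS}.
\medskip

\noindent{\bf Notation}: $\mathcal M$ is the meager ideal. From \cite{Bl10} we
use the inequalities $\gb,\gs\le\nonM$ and $\covM\le\gr\le\gu$. Our other
conventions are these.
\begin{enumerate}
\item Stronger conditions are smaller, and $\lessdot$ means ``is a complete
suborder of''. Conditions are identified with their images in the Boolean
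completion. If $\bP\lessdot\bP'$, we regard the completion of $\bP$ as a
complete subalgebra of that of $\bP'$.
\item Names carry dots, which are dropped for their values. Names for subsets
of $\omega$ are nice names.
\item $k,\ell,n$ are natural numbers, $s$ is a finite subset of $\omega$, and
$\sqsubseteq$ means ``is an initial segment of''. The letters
$i,j,\alpha,\gamma,\delta,\xi$ denote ordinals.
\item The Mathias forcing $\bM(\cU)$ consists of the pairs $(s,X)$ with
$X\in\cU$, where $(s',X')\le(s,X)$ if $s\sqsubseteq s'\subseteq s\cup X$ and
$X'\subseteq X$.
\end{enumerate}

\section{The result}

Fix uncountable regular cardinals $\theta\le\kappa$. Put
$D=\theta\times\kappa$ and $\bar D=(\theta+1)\times(\kappa+1)$, with the
coordinatewise order, which is well founded. For $x=(i,j)\in\bar D$ let
\[R(x)=\{(i',j'):i'<i\mbox{ and }j'<j\}.\]
Call $S\subseteq D$ {\em closed} if $R(t)\subseteq S$ for all $t\in S$.

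\begin{definition}
\label{array}
Let $\gamma$ be an ordinal. We define forcings $\bP_S$, for closed $S$, by
recursion. Suppose that for each $t\in S$ we are given a $\bP_{R(t)}$--name
$\dot\cU_t$ for a non-principal ultrafilter on $\omega$.
\begin{enumerate}
\item[(a)] A condition $p\in\bP_S$ consists of a finite partial function $p^*$
from $\gamma\times\omega$ to $2$, a finite set $\dom(p)\subseteq S$, and for
each $t\in\dom(p)$ a pair $p(t)=(s,\dot X)$, where $\dot X$ is a
$\bP_{R(t)}$--name forced to belong to $\dot\cU_t$. Restrictions $p\rest S'$
retain $p^*$.
\item[(b)] $q\le p$ if $q^*\supseteq p^*$, $\dom(q)\supseteq\dom(p)$, and
$q\rest R(t)$ forces that $q(t)\le p(t)$ in $\bM(\dot\cU_t)$, for each
$t\in\dom(p)$.
\end{enumerate}
\end{definition}

We abbreviate $\bP_{R(x)}$ and $p\rest R(x)$ to $\bP_x$ and $p\rest x$. The
completion of $\bP_x$ is $\bB_x$, and $G_S,G_x$ denote generic filters for
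$\bP_S,\bP_x$. The forcing adds Cohen reals $c_\xi\subseteq\omega$ for
$\xi<\gamma$, and Mathias reals $u_t\subseteq\omega$. We write $[t,s,\dot X]$
for the condition whose only entry is $(s,\dot X)$ at $t$. It belongs to the
generic filter exactly when $s\sqsubseteq u_t\subseteq s\cup X$. For
$t\notin\dom(p)$ we read $p(t)$ as $(\emptyset,\omega)$.

Given $x=(i,j)$ and $t=(i',j')\in R(x)$, put
\[t^1=(i',j)\qquad\mbox{and}\qquad t^2=(i,j').\]
Then $t^1,t^2<x$, and any two of the closed sets $R(t^1)$, $R(t^2)$,
$R(t)\cup\{t\}$ intersect in $R(t)$. We say that $t$ {\em cuts} a point $y<x$
if $y\le t^1$ or $y\le t^2$. It {\em cuts} a condition $p\in\bP_x$ if
$\dom(p)\subseteq R(t^1)\cup R(t^2)\cup\{t\}$. In that case $p$ is the meet of
$p\rest t^1$, $p\rest t^2$ and $[t,p(t)]$.

\begin{lemma}
\label{basic}
\begin{enumerate}
\item[(a)] Each $\bP_S$ is ccc, and $\bP_S\lessdot\bP_{S'}$ for closed
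$S\subseteq S'$.
\item[(b)] If any two of the closed sets $S_1,\ldots,S_n$ intersect in $S$,
then the quotient of $\bP_{S_1\cup\ldots\cup S_n}$ by $G_S$ is equivalent to the
product of the quotients $\bP_{S_\ell}/G_S$. If $t\notin S$ and
$R(t)\subseteq S$, then $\bP_{S\cup\{t\}}/G_S$ is equivalent to $\bM(\cU_t)$.
\item[(c)] If $R(x)\ne\emptyset$, then any finitely many points $y<x$ and
conditions $p\in\bP_x$ are cut by a single $t\in R(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two conditions are compatible if their Cohen parts are compatible and their
stems agree on the common domain. So the $\Delta$--system lemma gives the ccc.

Suppose that $p_\ell\in\bP_{S_\ell}$ and that $r\in\bP_S$ extends every
$p_\ell\rest S$. Adding to $r$ the entries of the $p_\ell$ outside $S$ gives a
greatest lower bound of $r,p_1,\ldots,p_n$. We refer to this as {\em gluing}.
For $n=1$ it shows that $p_1\rest S$ is a reduction of $p_1$, which gives (a).
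In general it shows that $p\mapsto(p\rest S_1,\ldots,p\rest S_n)$ is a dense
embedding of the quotient into the product. The last statement of (b) is the
usual description of a two-step iteration.

For (c) let $x=(i,j)$, and consider the given points together with the members
of the domains of the given conditions. Let $i'$ be the largest of their first
coordinates that is below $i$, and $j'$ the largest of their second coordinates
that is below $j$, taking $0$ if there is none. Then $t=(i',j')$ works.
\end{proof}

We also need two general facts. The first is a form of Sikorski's extension
theorem. Homomorphisms are only required to preserve the finite Boolean
operations.

\begin{lemma}
\label{tools}
\begin{enumerate}
\item[(a)] Let $\bB$ be a Boolean algebra, $\bA$ a complete Boolean algebra,
and $H\subseteq\bB\times\bA$. Assume that $\bigwedge_n a_n\ne0$ implies
$\bigwedge_n b_n\ne0$, for any finitely many $(b_n,a_n)\in H$. Then there is a
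homomorphism $e:\bB\to\bA$ with $e(b)\ge a$ for all $(b,a)\in H$.
\item[(b)] Let $\cW$ be an ultrafilter on a set $W$. Suppose that a condition
$q$ of some forcing forces that $\dot Z\subseteq W$ meets every member of
$\cW$. Then
\[\{w\in W:\mbox{some extension of $q$ forces }w\in\dot Z\}\in\cW.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $G$ is generic for $\bA$, then
$\{b:(\exists a\in G)\,(b,a)\in H\}$ is centered. Let $\dot F$ name an
ultrafilter of $\bB$ containing this set, and put $e(b)=\bv{b\in\dot F}$.

(b) The condition $q$ forces $\dot Z$ to miss the complement of the displayed
set.
\end{proof}

The next lemma contains the construction. A superscript $\gamma$ indicates that
Definition \ref{array} is applied to $\gamma$ and the names $\dot\cU^\gamma_t$.

\begin{lemma}
\label{key}
For every ordinal $\delta$ there are names $\dot\cU^\gamma_x$, for
$\gamma\le\delta$ and $x\in\bar D$, such that:
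\begin{enumerate}
\item[(a)] $\dot\cU^\gamma_x$ is a $\bP^\gamma_x$--name for a non-principal
ultrafilter on $\omega$ containing $u_t$ for all $t\in R(x)$,
\item[(b)] if $\alpha\le\gamma$ and $y\le x$, then
$\bP^\alpha_y\lessdot\bP^\gamma_x$ and $\bP^\gamma_x$ forces
$\dot\cU^\alpha_y\subseteq\dot\cU^\gamma_x$,
\item[(c)] if $\alpha<\delta$ and $\dot f$ is a $\bP^\alpha_x$--name for a
member of ${}^\omega\omega$, then $\bP^{\alpha+1}_x$ forces
\[\{k:c_\alpha\cap[k,\dot f(k))=\emptyset\}\in\dot\cU^{\alpha+1}_x.\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\gamma$ and, for fixed $\gamma$, induction on $x$. The
superscript of the current $\gamma$ is omitted. When we reach $x$, the forcing
$\bP_x$ is already defined.
\medskip

\noindent{\em The case $\gamma=0$.}
Use one ultrafilter of the ground model for all $x$ with $R(x)=\emptyset$. For
any other $x$ it is enough to show that the family
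\[\bigcup_{y<x}\cU_y\ \cup\ \{u_{t'}:t'\in R(x)\}\]
is forced to have the finite intersection property. If it is not, then by
\ref{basic}(c) and the inductive hypothesis there is a condition $p$, cut by
some $t$, which forces $\dot Z_1\cap\dot Z_2\cap u_t=\emptyset$. Here
$\dot Z_\ell$ is a $\bP_{t^\ell}$--name for a member of $\dot\cU_{t^\ell}$.

Let $p(t)=(s,\dot X)$ and work in $V[G_t]$, where $p\rest t\in G_t$. By
\ref{tools}(b), the set $E_\ell$ of those $k$ which some extension of
$p\rest t^\ell$ in $\bP_{t^\ell}/G_t$ forces into $\dot Z_\ell$ belongs to
$\cU_t$. Take $k\in E_1\cap E_2\cap X$ above $s$. By \ref{basic}(b), some
generic filter containing $p$ puts $k$ into $Z_1\cap Z_2\cap u_t$, a
contradiction.
\medskip

\noindent{\em The case $\gamma>0$.}
Let $W$ be the set of all pairs $w=(\alpha_w,\sigma_w)$ where
$\alpha_w<\gamma$ and $\sigma_w$ is a finite subset of
$[\alpha_w,\gamma)\times\omega$. Together with $\dot\cU_x$ we construct
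homomorphisms
\[e_{w,x}:\bB_x\longrightarrow\bB^{\alpha_w}_x\qquad(w\in W)\]
and a $\bP_x$--name $\dot\cW_x$ for an ultrafilter on $W$. If $\dot X$ is a
$\bP_x$--name for a subset of $\omega$, then $e_{w,x}\dot X$ denotes a
$\bP^{\alpha_w}_x$--name such that
\[\bv{k\in e_{w,x}\dot X}=e_{w,x}\big(\bv{k\in\dot X}\big)
\qquad\mbox{for all }k.\]
Besides (a) and (b) we require the following.
\begin{enumerate}
\item[$(*)_1$] $e_{w,x}$ is the identity on $\bB^{\alpha_w}_x$, and it extends
$e_{w,y}$ for $y<x$. (So we may write just $e_w$.)
\item[$(*)_2$] For $\xi\in[\alpha_w,\gamma)$, the value
$e_w(\bv{k\in c_\xi})$ is $1$ if $(\xi,k)\in\sigma_w$, and $0$ otherwise.
\item[$(*)_3$] For every condition $[t,s,\dot X]$ with $t\in R(x)$,
\[e_{w,x}([t,s,\dot X])\ \ge\
\bv{s\sqsubseteq u_t\subseteq s\cup e_{w,t}\dot X}.\]
\item[$(*)_4$] $\cW_x$ includes $\cW_y$ for $y<x$. It contains the sets
$\{w:\alpha_w\ge\alpha\}$ for $\alpha<\gamma$, and the sets
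\[N(b)=\{w:e_w(b)\in G_x\}\qquad\mbox{for }b\in\bB_x\mbox{ with }b\in G_x.\]
\item[$(*)_5$] For every name $\dot X$, its value $X$ belongs to $\cU_x$ if and
only if
\[\{w:(e_w\dot X)[G_x]\in\cU^{\alpha_w}_x\}\in\cW_x.\]
\end{enumerate}

For all $x$ with $R(x)=\emptyset$ we make the same choices. Here $\bP_x$ is
Cohen forcing, and \ref{tools}(a) gives homomorphisms satisfying $(*)_1$ and
$(*)_2$. Given $p\in\bP_x$ and $\alpha<\gamma$, let $w$ have $\alpha_w=\alpha$
and $\sigma_w=\{(\xi,k):\xi\ge\alpha,\ p^*(\xi,k)=1\}$. Then
$e_w(p)=p^*\rest(\alpha\times\omega)$, so $p$ forces $w\in N(p)$. Since
$N(b\wedge b')=N(b)\cap N(b')$, the sets in $(*)_4$ are forced to have the
finite intersection property, and we can choose $\dot\cW_x$. The ultrafilter
$\cU_x$ is defined in Step 4 below.

For Steps 1--3 assume $R(x)\ne\emptyset$. By the inductive hypothesis,
$\bP^\alpha_x$ is a suborder of $\bP_x$ for every $\alpha<\gamma$. That it is a
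complete one will be proved in Step 3.
\medskip

\noindent{\em Step 1: the homomorphisms.}
Fix $w$ and put $\alpha=\alpha_w$. We look for a homomorphism
$e=e_{w,x}:\bB_x\to\bB^\alpha_x$ such that
\begin{enumerate}
\item[(i)] $e(b)\ge e_{w,y}(b)$ for $y<x$ and $b\in\bB_y$,
\item[(ii)] $e(q)\ge q$ for $q\in\bP^\alpha_x$,
\item[(iii)] the inequalities $(*)_3$ hold.
\end{enumerate}
Applied to $b$ and its complement, (i) will show that $e$ extends $e_{w,y}$.

To use \ref{tools}(a), consider finitely many of these demands whose right
sides have a nonzero meet. Choose $r\in\bP^\alpha_x$ which is below this meet
and extends the conditions $q$ that occur in (ii). Choose $t$ which cuts $r$,
the points $y$ that occur in (i), and the conditions that occur in (iii). By
the inductive hypothesis, a demand (iii) at a coordinate other than $t$ follows
from a demand (i) with $y=t^1$ or $y=t^2$. Collecting terms, we are left with
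$b_1\in\bB_{t^1}$, $b_2\in\bB_{t^2}$ and finitely many conditions
$[t,s_n,\dot X_n]$ such that, in $\bB^\alpha_x$,
\[r\ \le\ e_w(b_1)\wedge e_w(b_2)\wedge
\bigwedge_n\bv{s_n\sqsubseteq u_t\subseteq s_n\cup e_w\dot X_n}.\]
We have to show that
\begin{enumerate}
\item[$(*)_6$] $r\wedge b_1\wedge b_2\wedge\bigwedge_n[t,s_n,\dot X_n]\ne0$ in
$\bB_x$.
\end{enumerate}

Let $r(t)=(s,\dot Y)$. As $r$ forces $s_n\sqsubseteq u_t$, we have
$s_n\sqsubseteq s$. Put
\[b_0=\bigwedge_n\bv{s\setminus s_n\subseteq\dot X_n}\in\bB_t.\]
This is a finite meet of values $\bv{k\in\dot X_n}$, and $r$ forces
$s\setminus s_n\subseteq e_w\dot X_n$. Hence $r\le e_w(b_0)$. For $\ell=1,2$
let
\[a_\ell=b_0\wedge b_\ell\wedge(r\rest t^\ell)\in\bB_{t^\ell},\]
and let $\pi(a_\ell)$ be the least member of $\bB_t$ above $a_\ell$. By $(*)_1$
for $t^\ell$ we have $r\le e_w(a_\ell)\le e_w(\pi(a_\ell))$. Therefore
\[0\ne r\le e_{w,t}\big(\pi(a_1)\wedge\pi(a_2)\big),\]
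and so $\pi(a_1)\wedge\pi(a_2)\ne0$. It follows from \ref{basic}(b) that
\[a_1\wedge a_2\wedge\Big[t,s,\dot Y\cap\bigcap_n\dot X_n\Big]\ne0.\]
This element lies below the one in $(*)_6$. Thus $e_{w,x}$ exists.
\medskip

\noindent{\em Step 2: there are enough homomorphisms.} We prove:
\begin{enumerate}
\item[$(*)_7$] Let $p\in\bP_x$ and $\alpha<\gamma$. Let $\dot Z$ be the
intersection of finitely many names, each of them a $\bP_y$--name for a member
of $\dot\cW_y$ for some $y<x$. Then there are $w\in W$ with $\alpha_w\ge\alpha$
and $r\in\bP^{\alpha_w}_x$ with $r\le e_w(p)$, such that some common extension
of $p$ and $r$ in $\bP_x$ forces $w\in\dot Z$.
\end{enumerate}
Choose $t$ which cuts $p$ and the points $y$. Then
$\dot Z=\dot Z_1\cap\dot Z_2$, where $\dot Z_\ell$ names a member of
$\dot\cW_{t^\ell}$. Let $p_\ell=p\rest t^\ell$ and $p(t)=(s,\dot X)$, and work
in $V[G_t]$, where $p\rest t\in G_t$.

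By $(*)_4$ for $t^\ell$, the condition $p_\ell$ forces that
$\dot Z_\ell\cap N(p_\ell)$ belongs to an ultrafilter extending $\cW_t$. So by
\ref{tools}(b) the sets
\[E_\ell=\{w:\mbox{some extension of $p_\ell$ in $\bP_{t^\ell}/G_t$ forces }
w\in\dot Z_\ell\cap N(p_\ell)\}\]
belong to $\cW_t$. By $(*)_4$ and $(*)_5$ for $t$, so does
\[E_0=\{w:\alpha_w\ge\alpha\mbox{ and }(e_w\dot X)[G_t]\in\cU^{\alpha_w}_t\}.\]
Take $w\in E_0\cap E_1\cap E_2$ and put $Y=(e_w\dot X)[G_t]$. Then
$Y\in\cU^{\alpha_w}_t\subseteq\cU_t$. By \ref{basic}(b) there is a generic
filter $G_x\supseteq G_t$ such that
\[p_\ell\in G_x,\qquad w\in Z_\ell,\qquad e_w(p_\ell)\in G_{t^\ell}
\qquad(\ell=1,2)\]
and $s\sqsubseteq u_t\subseteq s\cup(X\cap Y)$. In particular $p\in G_x$.

Since $\bP^{\alpha_w}_{t^\ell}\lessdot\bP_{t^\ell}$, there is
$r_\ell\in G_x\cap\bP^{\alpha_w}_{t^\ell}$ below $e_w(p_\ell)$. Let $\dot Y$ be
a $\bP^{\alpha_w}_t$--name with value $Y$ which is forced to belong to
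$\dot\cU^{\alpha_w}_t$. Choose $r_0\in G_t\cap\bP^{\alpha_w}_t$ which extends
$r_1\rest t$ and $r_2\rest t$ and forces $\dot Y=e_w\dot X$. Gluing
$r_0,r_1,r_2$ and $[t,s,\dot Y]$ gives $r\in G_x\cap\bP^{\alpha_w}_x$. By
$(*)_3$,
\[r\le e_w(p_1)\wedge e_w(p_2)\wedge e_w([t,s,\dot X])=e_w(p).\]
As $p,r\in G_x$ and $w\in Z$, this proves $(*)_7$.
\medskip

\noindent{\em Step 3: completeness, and the choice of $\cW_x$.}
Let $\alpha<\gamma$. First,
\begin{enumerate}
\item[$(*)_8$] if $q,q'\in\bP^\alpha_x$ are compatible in $\bP_x$, then they
are compatible in $\bP^\alpha_x$.
\end{enumerate}
To see this, take a generic $G_x$ containing both conditions and a $t$ cutting
both. Write $q(t)=(s,\dot Y)$ and $q'(t)=(s',\dot Y')$. We may assume
$s\sqsubseteq s'$, and then $s'\setminus s\subseteq Y$. By the inductive
hypothesis, $G_x$ meets $\bP^\alpha_{t^1}$, $\bP^\alpha_{t^2}$ and
$\bP^\alpha_t$ in generic filters. Choose
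$r_\ell\in G_x\cap\bP^\alpha_{t^\ell}$ below $q\rest t^\ell$ and
$q'\rest t^\ell$. Then choose $r_0\in G_x\cap\bP^\alpha_t$ which is below
$r_1\rest t$ and $r_2\rest t$ and forces $s'\setminus s\subseteq\dot Y$. Gluing
these conditions and $[t,s',\dot Y\cap\dot Y']$ gives a common extension of
$q$ and $q'$ in $\bP^\alpha_x$.

Now let $p\in\bP_x$, and take $w$ and $r$ as in $(*)_7$. If $r'\le r$ in
$\bP^{\alpha_w}_x$, then by (ii)
\[e_w(p\wedge r')=e_w(p)\wedge e_w(r')\ge r'\ne0,\]
so $r'$ is compatible with $p$. Since
$\bP^\alpha_x\lessdot\bP^{\alpha_w}_x$, the condition $r$ has a reduction to
$\bP^\alpha_x$, and this is also a reduction of $p$. Together with $(*)_8$ we
get $\bP^\alpha_x\lessdot\bP_x$.

We may now regard $\bB^{\alpha_w}_x$ as a complete subalgebra of $\bB_x$, for
every $w$. For $b$ in this subalgebra, (ii) gives $e_w(b)\ge b$, and the same
holds for the complement of $b$. Hence $e_w(b)=b$, which completes $(*)_1$.

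If $p\le b$, then the common extension in $(*)_7$ forces
$w\in\dot Z\cap N(b)$. So the sets listed in $(*)_4$ are forced to have the
finite intersection property. Let $\dot\cW_x$ name an ultrafilter containing
them.
\medskip

\noindent{\em Step 4: the ultrafilter $\cU_x$.}
For any $x$ we take $(*)_5$ as the definition of $\cU_x$. If
$b=\bv{\dot X\subseteq\dot Y}$, then
$b\wedge\bv{k\in\dot X}\le\bv{k\in\dot Y}$ for all $k$, and applying $e_w$ we
get
\[e_w(b)\le\bv{e_w\dot X\subseteq e_w\dot Y}.\]
Since $N(b)\in\cW_x$ whenever $b\in G_x$, the definition does not depend on the
choice of the name, and $\cU_x$ is closed under supersets. The operation
$\dot X\mapsto e_w\dot X$ commutes with complements and finite intersections,
so $\cU_x$ is an ultrafilter.

If $\dot X$ is a $\bP^\alpha_x$--name, where $\alpha<\gamma$, then
$e_w\dot X=\dot X$ is forced whenever $\alpha_w\ge\alpha$. Hence
$\cU^\alpha_x\subseteq\cU_x$, and the case $\alpha=0$ gives (a). For $y<x$, the
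inclusion $\cU_y\subseteq\cU_x$ follows from $(*)_1$, $\cW_y\subseteq\cW_x$ and
$\cU^{\alpha_w}_y\subseteq\cU^{\alpha_w}_x$. This gives (b).

Finally, let $\gamma=\alpha+1$ and let $\dot X$ name the set in (c). Suppose
that $\alpha_w=\alpha$ and that $k$ is so large that
$\sigma_w\subseteq\{\alpha\}\times k$. For each $n$,
\[\bv{\dot f(k)=n}\wedge\bv{c_\alpha\cap[k,n)=\emptyset}\le\bv{k\in\dot X}.\]
By $(*)_1$ and $(*)_2$, the map $e_w$ sends the left side to
$\bv{\dot f(k)=n}$. These values have supremum $1$, so
$e_w(\bv{k\in\dot X})=1$. Thus $e_w\dot X$ is forced to be cofinite whenever
$\alpha_w=\alpha$. The set of these $w$ belongs to $\cW_x$, and (c) follows.
\end{proof}

\begin{theorem}
\label{main}
Let $\theta\le\kappa<\lambda$ be uncountable regular cardinals, and let
$\chi=\chi^{\aleph_0}\ge\lambda$. Then some ccc forcing forces
\[\gb=\gs=\nonM=\theta,\qquad\covM=\gr=\gu=\kappa,\qquad\gd=\lambda,\qquad
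\gc=\chi.\]
In particular, $\gb=\aleph_1<\gu=\aleph_2<\gd=\aleph_3$ is consistent relative
to ZFC.
\end{theorem}

\begin{proof}
Let $\delta$ be the ordinal sum $\chi+\lambda$, which has size $\chi$ and
cofinality $\lambda$. Apply Lemma \ref{key} and force with
$\bP=\bP^\delta_{(\theta,\kappa)}$. Let $V^\alpha_x$ be the intermediate
extension by $\bP^\alpha_x$, and let $\cU=\cU^\delta_{(\theta,\kappa)}$. By the
ccc and induction on $x$, each $\bP^\delta_x$ has size $\chi$. As $\bP$ adds
$\chi$ Cohen reals, we get $\gc=\chi$.
\begin{enumerate}
\item[$(\odot)_1$] Every real belongs to $V^\alpha_t$ for some $\alpha<\delta$
and $t\in D$.
\end{enumerate}
Indeed, $\bP^\delta_x=\bigcup_{\alpha<\delta}\bP^\alpha_x$ by induction on $x$.
For the inductive step, note that a name $\dot X$ occurring at a coordinate $t$
involves only countably many conditions, so it is a $\bP^\alpha_t$--name for
some $\alpha<\delta$. It is forced into $\dot\cU^\alpha_t$, because this is an
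ultrafilter contained in $\dot\cU^\delta_t$. Now $(\odot)_1$ follows from the
ccc, since $\delta$, $\theta$ and $\kappa$ have uncountable cofinality.
\begin{enumerate}
\item[$(\odot)_2$] Each $u_t$ belongs to $\cU$. For any fewer than $\theta$
members of $\cU$ there is $t\in D$ such that $u_t$ is almost contained in all
of them.
\end{enumerate}
The first statement is \ref{key}(a). For the second, $(\odot)_1$ and the
regularity of $\theta\le\kappa$ put all the given sets into one $V^\delta_t$.
They then belong to $\cU^\delta_t$, and $u_t$ is generic for
$\bM(\cU^\delta_t)$. It follows that the sets $u_t\setminus n$ generate $\cU$,
so $\gu\le\kappa$.
\begin{enumerate}
\item[$(\odot)_3$] There is a Cohen real over $V^\delta_{(i,\kappa)}$ for each
$i<\theta$, and over $V^\delta_{(\theta,j)}$ for each $j<\kappa$.
\end{enumerate}
For the first model let $t=(i,0)$ and $t'=(i+1,0)$, and for the second let
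$t=(0,j)$ and $t'=(0,j+1)$. As $R(t)=R(t')=\emptyset$, Lemma \ref{basic}(b)
shows that $(u_t,u_{t'})$ is generic over the model in question for
$\bM(\cU^\delta_t)\times\bM(\cU^\delta_{t'})$. Consider
\[\{n:\mbox{the $n$-th element of $u_t\cup u_{t'}$ belongs to }u_t\}.\]
A condition whose infinite parts lie above both stems determines the first $n$
bits of this real, where $n$ is the size of the union of the stems. We can
continue these bits in any way we like by appending large numbers, one at a
time, to either stem. So the real is Cohen.

By $(\odot)_1$, every meager Borel set is coded in some
$V^\delta_{(i,\kappa)}$, and any fewer than $\kappa$ of them are coded in one
$V^\delta_{(\theta,j)}$. So $(\odot)_3$ gives $\nonM\le\theta$ and
$\covM\ge\kappa$. Consequently
\[\gb,\gs\le\nonM\le\theta\qquad\mbox{and}\qquad\covM=\gr=\gu=\kappa.\]
Given fewer than $\theta$ subsets of $\omega$, apply $(\odot)_2$ to whichever
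of each set and its complement lies in $\cU$. This gives a set $u_t$ split by
none of them. Hence $\gs=\nonM=\theta$.

It remains to compute $\gb$ and $\gd$. Put $h_\alpha(k)=\min(c_\alpha\setminus
k)$. By $(\odot)_1$ and \ref{key}(b,c),
\begin{enumerate}
\item[$(\odot)_4$] for every $f\in{}^\omega\omega$ and all sufficiently large
$\alpha<\delta$, the set $\{k:f(k)\le h_\alpha(k)\}$ belongs to $\cU$.
\end{enumerate}
For a family of fewer than $\lambda$ functions one $\alpha$ serves all its
members, and then none of them dominates $h_\alpha+1$. So $\gd\ge\lambda$.

Let $h_{\alpha,t}(k)=h_\alpha(\min(u_t\setminus k))$. If $f$ is increasing and
$u_t$ is almost contained in $\{k:f(k)\le h_\alpha(k)\}$, then
\[f(k)\le f(\min(u_t\setminus k))\le h_{\alpha,t}(k)\]
for all large $k$. By $(\odot)_2$ and $(\odot)_4$, any fewer than $\theta$
increasing functions are therefore dominated by a single $h_{\alpha,t}$, where
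$\alpha$ may be taken from a fixed cofinal subset of $\delta$ of size
$\lambda$. This shows both $\gb\ge\theta$ and
$\gd\le\lambda\cdot\kappa=\lambda$.
\end{proof}

\begin{definition}
A {\em simple $P$--point} is a non-principal ultrafilter on $\omega$ which is
generated, modulo finite sets, by a well-ordered $\subseteq^*$--decreasing
sequence.
\end{definition}

\begin{observation}
\label{obs}
If there is a simple $P$--point, then $\gu\le\gs$.
\end{observation}

\begin{proof}
We may assume that the generating sequence has regular length $\mu$, and then
$\mu\ge\gu$. Given fewer than $\mu$ sets, a late enough term of the sequence is
split by none of them. So $\mu\le\gs$.
\end{proof}

\begin{theorem}
It is consistent that $\gu<\gd$ and there is no simple $P$--point.
\end{theorem}

\begin{proof}
Take $\theta<\kappa$ in Theorem \ref{main}. Then $\gs<\gu<\gd$, and Observation
\ref{obs} applies.
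\end{proof}

\begin{thebibliography}{9}

\bibitem{Au04}
Jason Aubrey.
\newblock Combinatorics for the dominating and unsplitting numbers.
\newblock {\em J. Symbolic Logic}, 69:482--498, 2004.

\bibitem{Bl10}
Andreas Blass.
\newblock Combinatorial cardinal characteristics of the continuum.
\newblock In {\em Handbook of Set Theory}, pages 395--489. Springer, 2010.

\bibitem{BM99}
Andreas Blass and Heike Mildenberger.
\newblock On the cofinality of ultrapowers.
\newblock {\em J. Symbolic Logic}, 64:727--736, 1999.

\bibitem{BS87}
Andreas Blass and Saharon Shelah.
\newblock There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the
Rudin--Keisler ordering may be downward directed.
\newblock {\em Ann. Pure Appl. Logic}, 33:213--243, 1987.

\bibitem{BS89}
Andreas Blass and Saharon Shelah.
\newblock Ultrafilters with small generating sets.
\newblock {\em Israel J. Math.}, 65:259--271, 1989.

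\bibitem{FFMM}
Vera Fischer, Sy~D. Friedman, Diego~A. Mej\'{\i}a, and Diana~C. Montoya.
\newblock Coherent systems of finite support iterations.
\newblock {\em J. Symbolic Logic}, 83:208--236, 2018.

\bibitem{GMS}
Martin Goldstern, Diego~A. Mej\'{\i}a, and Saharon Shelah.
\newblock The left side of Cicho\'n's diagram.
\newblock {\em Proc. Amer. Math. Soc.}, 144:4025--4042, 2016.

\bibitem{Me13}
Diego~A. Mej\'{\i}a.
\newblock Models of some cardinal invariants with large continuum.
\newblock arXiv:1305.4739, 2013.

\bibitem{Sh00}
Saharon Shelah.
\newblock Covering of the null ideal may have countable cofinality.
\newblock {\em Fund. Math.}, 166:109--136, 2000.

\end{thebibliography}

\end{document}
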